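\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ModI}{\mathrm{Mod}^{\mathfrak{I}}}
\newcommand{\DI}{D^{\mathfrak{I}}}
\newcommand{\Gr}{\mathrm{Gr}}
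\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\hFuk}{\widehat{\mathrm{Fuk}}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Erc}{E^b_{\bR\text{-}c}}
\newcommand{\Ik}{\mathrm{I}k}
\newcommand{\potimes}{\overset{+}{\otimes}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Fukaya categorical Riemann--Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwagaki described holonomic $\cD$-modules by graded sheaves over the finite Novikov ring $\Lambda$, and conjectured a further description by a Fukaya category of the cotangent bundle. We show that his equivalence fails already on $\bP^1$, and that it becomes true on every complex manifold when the coefficient module $\Lambda$ is replaced by $\Lambda[T^{-1}]/\Lambda$. We then prove the conjecture with the corresponding correction. We construct a Fukaya category over $\Lambda$ whose branes are graphs of differentials of arbitrary growth. It recovers Kuwagaki's category, while its $T$-adic completion recovers the derived category of holonomic $\cD$-modules. On a real analytic manifold, the completion recovers all $\bR$-constructible enhanced ind-sheaves, over any field. The base is never assumed compact.
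\end{abstract}

\section{Introduction}
By the theorem of Kashiwara \cite{Ka} and Mebkhout \cite{Me}, regular holonomic complexes on a complex manifold $X$ are the same thing as $\bC$-constructible complexes. Nadler--Zaslow \cite{NZ} showed in turn that constructible complexes on a compact manifold are twisted complexes of Lagrangian branes in its cotangent bundle. For irregular singularities, the first of these two steps takes the following form.

\begin{theorem}[{D'Agnolo--Kashiwara \cite{DK}, Ito \cite[Theorem 3.26]{It}}]\label{DKI}
The enhanced solution functor $D^b_{\hol}(\cD_X)^{op}\to \Erc(\mathrm{I}\bC_X)$ is fully faithful. Its essential image consists of the complexes whose cohomology objects are $\bC$-constructible enhanced ind-sheaves.
\end{theorem}

Following an idea of Tamarkin \cite{Ta}, Kuwagaki \cite{Ku} proposed a more elementary target. Let $k$ be a field and $\Lambda=k[\bR_{\geq0}]$, with monomials $T^a$. Setting $T=1$ in the morphisms between $\bR$-graded $\Lambda_X$-modules, locally on $X$, gives an abelian category $\ModI(\Lambda_X)$. A function $f$ on an open set $U$ defines a module $\Lambda^f_U$ whose grading records $f$. The modules $\Lambda^{\Re\phi}_U$ with $\phi$ meromorphic are the local models for a full subcategory $D^b_{ic}(\Lambda_X)\subset D^b(\ModI(\Lambda_X))$. The main theorem of \cite{Ku} asserts that this subcategory is stable under the usual operations and that, for $k=\bC$, it is equivalent to $D^b_\hol(\cD_X)$. (We always refer to the arXiv text of 2018.) Our first result is that this needs a correction.

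\begin{theorem}\label{thmA}
Let $X=\bP^1$ and $k=\bC$.
\begin{enumerate}
\item For the inclusion $i$ of a point, $i^!$ does not preserve irregular constructibility.
\item There is no $\bC$-linear exact equivalence, covariant or contravariant, between $D^b_\hol(\cD_X)$ and $D^b_{ic}(\Lambda_X)$.
\end{enumerate}
\end{theorem}

The ambient category can be kept; only the local models have to change. Put $\Pi:=\Lambda[T^{-1}]/\Lambda$ and $\Pi^f_U:=\Lambda^f_U\otimes_\Lambda\Pi$. Define $D^b_{ic}(\Pi_X)\subset D^b(\ModI(\Lambda_X))$ by using these models. Let $\frakF=(\cdot)\otimes_\Lambda k$ be the functor of \cite{Ku} that forgets the grading.

\begin{theorem}\label{thmB}
\begin{enumerate}
\item For any manifold $Z$ and any field $k$, the kernel of $\frakF$ on $D^b(\ModI(\Lambda_Z))$ embeds fully faithfully in the category $E^b(\Ik_Z)$ of enhanced ind-sheaves. If $Z$ is real analytic, the image contains $\Erc(\Ik_Z)$.
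\item For any complex manifold $X$ and $k=\bC$, we have $D^b_\hol(\cD_X)^{op}\simeq D^b_{ic}(\Pi_X)$.
\end{enumerate}
\end{theorem}

Most of this paper concerns the second step. Kuwagaki conjectured \cite[\S\S1, 11]{Ku} that there is a Fukaya category $\Fuk_{icnov}(T^*X)$ over $\Lambda$, formed by graphs of differentials attached to irregular local systems. Its derived category should embed in that of graded $\Lambda_X$-modules, and its reduction $D\Fuk_{ic}(T^*X)$ at $T=1$ should be equivalent to $D^b_{ic}(\Lambda_X)$ and to $D^b_\hol(\cD_X)$. By Theorem \ref{thmA}, one category cannot satisfy both equivalences. We show that the first holds before $T$-adic completion and the second after it.

We construct an $A_\infty$-category $\Fuk(T^*Z)$ over $\Lambda$ by counting holomorphic polygons with weight $T^{\mathrm{area}}$. It has an object $L^f_U$, the graph of $df$, for every open set $U\subset Z$ and every function $f$ on $U$, with no growth condition. We write $\hFuk(T^*Z)$ for its $T$-adic completion.

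\begin{theorem}\label{thmC}
Let $Z$ be any manifold and $k$ any field.
\begin{enumerate}
\item There are fully faithful exact $\Lambda$-linear functors from $D\Fuk(T^*Z)$ and $D\hFuk(T^*Z)$ to the derived category of graded $\Lambda_Z$-modules. They send $L^f_U$ to $\Lambda^f_U$ and $\Pi^f_U$ respectively.
\item After reduction at $T=1$, they give fully faithful functors to $D^b(\ModI(\Lambda_Z))$.
\item If $Z$ is real analytic, the subanalytic branes generate a subcategory of the reduction of $D\hFuk(T^*Z)$ equivalent to $\Erc(\Ik_Z)$.
\end{enumerate}
\end{theorem}

For compact $Z$ the reduction is $(\cdot)\otimes_\Lambda k$. In general $T=1$ is imposed locally on $Z$, as it is in $\ModI(\Lambda_Z)$.

\begin{theorem}\label{thmD}
Let $X$ be any complex manifold. The functors above induce equivalences
\[
D\Fuk_{ic}(T^*X)\simeq D^b_{ic}(\Lambda_X),\qquad D\hFuk_{ic}(T^*X)\simeq D^b_{ic}(\Pi_X).
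\]
For $k=\bC$ there is therefore an equivalence
\begin{equation}
D^b_\hol(\cD_X)^{op}\simeq D\hFuk_{ic}(T^*X).
\end{equation}
It sends the exponential module $\cE^\phi$ with poles along $D$ to the graph $L^{-\Re\phi}_{X\setminus D}$.
\end{theorem}

As in the conjecture, our branes are graphs, and all other objects are twisted complexes of graphs. We do not prove an analogue of Nadler's theorem \cite{Na} that these generate every Lagrangian brane.

The fact that Tamarkin's category corresponds to \emph{complete} Novikov modules is due to Kuwagaki \cite{Ku2} and Kuwagaki--Zhang \cite{KZ}. Lemma \ref{rho} is a version of it, and \cite{Ku2} announces an application to the Riemann--Hilbert correspondence. Viterbo \cite{Vi} built sheaves from the filtered Floer cohomology of closed exact Lagrangians, and Guillermou--Viterbo--Zhang \cite{GVZ} lifted this to the chain level. Our functor follows their idea. Another comparison over the Novikov ring is in \cite{KPS}, and curves with a fixed formal type are treated in \cite{STWZ}. What is new here is the treatment of noncompact branes with unbounded primitive, whose growth carries the irregularity. We borrow directed categories from \cite{GPS}. Completed telescopes and the Mayer--Vietoris property are modelled on the work of Varolgunes \cite{Va} in Hamiltonian Floer theory.

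The paper is organized as follows. Section 2 computes morphisms of $\Lambda$-modules. Section 3 recalls irregular constructibility and proves Theorem \ref{thmA}. Section 4 proves Theorem \ref{thmB}. Section 5 establishes a Mayer--Vietoris property for filtered Floer cohomology. Section 6 constructs the Fukaya category and proves Theorems \ref{thmC} and \ref{thmD}.

\section{$\Lambda_Z$-modules}
In this section, we recall the categories of \cite{Ku} and compute their morphisms. The field $k$ is arbitrary. Manifolds are connected, second countable, of positive dimension and without boundary.

\subsection{Exponential modules}
A graded $\Lambda_Z$-module $F$ is a family of sheaves $\Gr^aF$ $(a\in\bR)$ with compatible maps $T^c\colon\Gr^aF\to\Gr^{a+c}F$ $(c\geq0)$. These modules form an abelian category $\Mod^0(\Lambda_Z)$, whose bounded derived category we denote by $D(\Lambda_Z)$. The shift is given by $\Gr^a(F\langle c\rangle)=\Gr^{a+c}F$. The groups $\bigoplus_a\Hom(F,G\langle a\rangle)$ make $D(\Lambda_Z)$ a $\Lambda$-linear category. For $A\subset Z$ locally closed, put $F_A:=F\otimes_k k_A$. We have $\frakF(F)=\varinjlim_a\Gr^aF$.

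For $f\colon A\to\bR$ continuous, or $f\equiv+\infty$, we set
\[
\Gr^a\Lambda^f_A:=k_{\{x\in A\,:\,f(x)+a>0\}},\qquad \Pi^f_A:=\Lambda_A^{\infty}/\Lambda^f_A=\Lambda^f_A\otimes_\Lambda\Pi .
\]
The module $\Lambda^f_A$ differs from the one in \cite[\S5.2]{Ku} by a module killed by every $T^\epsilon$, so the two agree in $\ModI(\Lambda_Z)$. Its stalks are increasing unions of free modules. Hence it is flat, and $\Lambda_A^f\otimes\Lambda_A^g=\Lambda_A^{f+g}$.

For a continuous function $h\geq0$ on $Z$, the inclusion $\Lambda_Z^{-h}\subset\Lambda_Z$ gives a natural morphism
\[
\tau_h\colon F^{-h}:=F\otimes\Lambda_Z^{-h}\to F .
\]
We call $F$ \emph{firm} if $\tau_0$ is an isomorphism. The objects $F^{-h}$, $\Lambda^f_A$ and $\Pi^f_A$ are firm.

For a continuous function $\phi$ on $Z$, put $G|_\phi:=\Gr^0(G\otimes\Lambda_Z^{-\phi})$. This is an exact functor to sheaves on $Z$. It commutes with colimits, and $\Lambda^f_A|_\phi=k_{\{f>\phi\}}$.

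\begin{lemma}\label{ext}
Let $G\in D(\Lambda_Z)$ be firm and $C\subset Z$ compact. The functor $(\cdot)|_\phi$ induces an isomorphism
\[
\varinjlim_{U\supset C,\ \epsilon>0}\Ext^*(\Lambda_U^{\phi+\epsilon},G)\xrightarrow{\ \cong\ }H^*(C;G|_\phi),
\]
where $U$ runs over the open neighborhoods of $C$.
\end{lemma}
\begin{proof}
Tensoring with $\Lambda_Z^{-\phi}$ is an autoequivalence of the firm objects, so we may take $\phi=0$. We have $\Lambda_U\langle\epsilon/2\rangle\subset\Lambda^\epsilon_U\subset\Lambda_U\langle\epsilon\rangle$ and $\Ext^*(\Lambda_U\langle\epsilon\rangle,G)=H^*(U;\Gr^{-\epsilon}G)$. Now $G|_0=\varinjlim_\epsilon\Gr^{-\epsilon}G$, and cohomology on $C$ commutes with filtered colimits.
\end{proof}

\subsection{The category $\ModI(\Lambda_Z)$}
On each open set, replace the morphisms of graded modules by
\[
\Big(\bigoplus_a\Hom(F,G\langle a\rangle)\Big)\otimes_\Lambda k=\varinjlim_a\Hom(F,G\langle a\rangle).
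\]
Then stackify with respect to coverings that are locally finite in $Z$. The global sections form the abelian category $\ModI(\Lambda_Z)$, which receives an exact functor $[\cdot]$ from $\Mod^0(\Lambda_Z)$ \cite[\S\S2--3]{Ku}. We write $\DI(\Lambda_Z):=D^b(\ModI(\Lambda_Z))$. A module is \emph{negligible} if it is locally killed by some $T^a$, and a complex is negligible if its cohomology is.

\begin{lemma}\label{quot}
The category $\DI(\Lambda_Z)$ is the Verdier quotient of $D(\Lambda_Z)$ by the negligible complexes. On a negligible complex, some $\tau_h$ vanishes. We have
\begin{equation}\label{homI}
\Hom([F],[G])=\varinjlim_h\Hom(F^{-h},G).
\end{equation}
If $F$ has compact support, this equals $\varinjlim_a\Hom(F,G\langle a\rangle)$.
\end{lemma}
\begin{proof}
The kernel of $[\cdot]$ consists of the negligible modules. Hence the induced functor on the Serre quotient is exact and faithful. We show that it is an equivalence.

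A morphism $[F]\to[G]$ is given by a locally finite covering $\{U_i\}$ and maps $u_i\colon F_{U_i}\langle-a_i\rangle\to G$ with $a_i\geq0$. Over any compact set, $T^{b-a_i}u_i=T^{b-a_j}u_j$ on $U_i\cap U_j$ for large $b$. Let $\Gamma$ be the image of
\[
(T^{a_i},u_i)_i\colon\bigoplus_iF_{U_i}\langle-a_i\rangle\to F\oplus G.
\]
Then $\Gamma\to F$ has negligible kernel and cokernel, and $F\leftarrow\Gamma\to G$ represents the morphism. So the functor is full.

An object is given by modules $F_i$ on $U_i$ and gluing isomorphisms. The latter are represented by maps $\theta_{ijl}\colon F_i\langle-a_{ijl}\rangle\to F_j$ on open sets $U_{ijl}$, which cover $U_i\cap U_j$ and are locally finite in $Z$. Let $F$ be the cokernel of
\[
(T^{a_{ijl}}-\theta_{ijl})\colon\bigoplus_{i,j,l}(F_i)_{U_{ijl}}\langle-a_{ijl}\rangle\to\bigoplus_i(F_i)_{U_i}.
\]
Over a compact subset of $Z$, the descent conditions hold after multiplication by a single $T^b$. On the stalks over that subset, the $\theta$'s therefore invert $F_i\to F|_{U_i}$ up to a fixed power of $T$. Hence $[F]$ is the given object.

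The bounded derived category of a Serre quotient is the corresponding Verdier quotient \cite[Theorem 3.2]{Mi}. This proves the first assertion. The second is clear for a module. It follows for a bounded complex, because $\tau_{h+h'}$ kills any extension of objects killed by $\tau_h$ and $\tau_{h'}$. Thus any morphism from $F$ to a negligible complex is killed by some $\tau_h$. Since the cone of $\tau_h$ is negligible, \eqref{homI} follows. On a compact set the constant functions $h$ are cofinal.
\end{proof}

\section{Irregular constructibility}
In this section, we give one definition for three kinds of exponential objects, and then the counterexample.

\subsection{Definition}
We write $E^f_A$ for one of
\[
[\Lambda^f_A]\in\DI(\Lambda_Z),\qquad[\Pi^f_A]\in\DI(\Lambda_Z),\qquad
\bE^f_A:=k^E_Z\potimes k_{\{x\in A,\ t\geq f(x)\}}\in E^b(\Ik_Z).
\]
Our notation for enhanced ind-sheaves is that of \cite{DK}. For them, $F_A$ means $k_{A\times\bR}\otimes F$.

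\begin{definition}\label{ic}
An object $F$ on a complex manifold $X$ is \emph{irregular constructible} if there is a complex analytic stratification with the following property. Let $S$ be a stratum. Locally on $\overline S$ there is a projective modification $Y\to\overline S$, which is an isomorphism over $S$, such that $Y$ is smooth and the complement $D$ of $S$ in $Y$ is a normal crossing divisor. Every point of $Y$ has a neighborhood $Y'$, a good finite family $(\phi_j)$ of multi-valued meromorphic functions on $(Y',D)$, and a finite covering of $Y'\setminus D$ by open sectors $W$, such that
\[
F_W\cong\bigoplus_jE_W^{\Re\phi_j}.
\]
Here $W$ is regarded as a subset of $S$. We denote by $D^b_{ic}(\Lambda_X)$ and $D^b_{ic}(\Pi_X)$ the triangulated hulls of the irregular constructible objects of the first and second kind.
\end{definition}

For the first kind this is the definition of \cite[\S5.3]{Ku}, and the hull is the category of \cite[\S5.4]{Ku}. For the third kind it is Ito's $\bC$-constructibility. We have only left modifications and ramifications out of the notation, since they are isomorphisms on small sectors. The precise meaning of ``good'' will play no role.

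An \emph{elementary} object is a direct sum $\bigoplus_\alpha E^{f_\alpha}_{U_\alpha}$, formed at the level of sheaves, where $(U_\alpha)$ is a locally finite family of open sets and each $f_\alpha$ is real-valued. It is \emph{subanalytic} if the $U_\alpha$ are subanalytic and the graphs of the $f_\alpha$ are subanalytic in $Z\times\bP^1(\bR)$.

\begin{lemma}\label{gen}
\begin{enumerate}
\item Let $A$ be the union of the open $d$-simplices $\sigma$ of a triangulation of $Z$. In $\DI(\Lambda_Z)$ and in $E^b(\Ik_Z)$, the object $F_A$ is the coproduct of the $F_\sigma$.
\item Irregular constructible objects lie in the triangulated hull of the elementary objects of the same kind.
\item $\Erc(\Ik_Z)$ is the triangulated hull of the subanalytic elementary objects.
\end{enumerate}
\end{lemma}
\begin{proof}
1. A continuous $h$ is bounded on each simplex, and any family of constants indexed by the simplices is dominated by a continuous $h$. So in $\DI(\Lambda_Z)$ the claim follows from \eqref{homI}. Morphisms in $E^b(\Ik_Z)$ are computed by the global sections of the complex of sheaves $R\mathcal{H}om^E$, whose formation is local on $Z$. Hence $R\mathcal{H}om^E(F_A,G)$ is the locally finite sum of the $R\mathcal{H}om^E(F_\sigma,G)$. Taking global sections turns this sum into a product.

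2. We may shrink the sectors so that they are subanalytic. Since modifications are proper, a locally finite family of them covers $X$. Choose a compatible subanalytic triangulation. Each $F_\sigma$ is then a finite sum of objects $E^f_\sigma$. Let $U$ be the open star of $\sigma$, and extend $f$ to $U$ by the standard retraction $U\to\sigma$. Then $E^f_\sigma$ is the cone of $E^f_{U\setminus\sigma}\to E^f_U$. The stars form a locally finite family, so by 1 each $F_A$ is the cone of a map of elementary objects. We conclude by filtering $F$ by the skeleta.

3. Subanalytic elementary objects are $\bR$-constructible. Conversely, let $F$ be $\bR$-constructible. By \cite[Lemma 4.9.9]{DK}, there is a subanalytic triangulation for which each $F_\sigma$ is a finite sum of shifts of objects $\bE^f_\sigma$ and of cones of maps $\bE^f_\sigma\to\bE^g_\sigma$, with $f<g$ continuous and subanalytic. The shifts of the nonzero summands are bounded because $F$ is. Now argue as in 2.
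\end{proof}

\subsection{A counterexample}
Put $\chi(F,G):=\sum_j(-1)^j\dim\Hom(F,G[j])$.

\begin{lemma}\label{euler}
On $D^b_\hol(\cD_{\bP^1})$, the form $\chi$ is symmetric.
\end{lemma}
\begin{proof}
Given two objects, choose a finite set $D$ containing their singularities. Both are iterated cones of delta modules $\delta_x$ $(x\in D)$ and of meromorphic connections $\cM=\cM(*D)$. So it suffices to treat these.

The form is clearly symmetric on delta modules. Let $z$ be a coordinate at $x$. Since $z$ is invertible on $\cM_x$, we have $\RHom(\delta_x,\cM)=0$ and $\RHom(\cM_x,\bC[[z]])=0$. As $\delta_x=\bC((z))/\bC[[z]]$, the complex $\RHom(\cM,\delta_x)$ is the formal de Rham complex of $\cM^\vee$. It has index zero \cite{Ma}. Finally, for two meromorphic connections, Deligne's index formula \cite[II.6]{De} gives
\[
\chi(\cM,\cN)=\operatorname{rk}(\cM^\vee\otimes\cN)\,(2-|D|)-\sum_{x\in D}\operatorname{irr}_x(\cM^\vee\otimes\cN).
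\]
This is symmetric, because a connection and its dual have the same irregularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $F=\Lambda_{\{0\}}$ be the skyscraper at $0$, and let $G=\Lambda^{\Re(1/z)}_{\bP^1\setminus\{0\}}$. Both are irregular constructible. Since $G$ has zero stalk at $0$, Lemma \ref{quot} gives $\Hom([G],[F][j])=0$ for all $j$.

On the other hand, $\Gr^aG=k_{H_a}$, where $H_a=\{\Re(1/z)>-a\}$ is an open round disc in $\bP^1$ with $0$ on its boundary. Its complement $B_a$ is a closed disc with $0$ on its boundary. So $H^*_{\{0\}}(k_{B_a})=H^*(B_a,B_a\setminus\{0\})=0$, and
\[
R\Gamma_{\{0\}}(\Gr^aG)\xrightarrow{\ \cong\ }R\Gamma_{\{0\}}(k_{\bP^1})=k[-2]\qquad\text{for every }a.
\]
Thus $i^!G=\Lambda[T^{-1}][-2]$. Over a point, $[\Lambda[T^{-1}]]$ is nonzero and has no nonzero map to $[\Lambda]$. So it is not a finite sum of copies of $[\Lambda]$, which proves 1.

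The same computation and Lemma \ref{quot} give $\chi([F],[G])=1$, whereas $\chi([G],[F])=0$. By Lemma \ref{euler}, this proves 2.
\end{proof}

\begin{remark}
The step of \cite{Ku} that fails is the lemma in \S7.2 identifying the image of an enhanced exponential with an extension by zero. The functor used there produces objects that receive no map from a module on which $T$ is invertible. But $G[2]$ receives a nonzero map from $F[T^{-1}]$. The corrected model behaves as it should: $i^!(G\otimes\Pi)=0$.
\end{remark}

\section{Enhanced sheaves and $\Lambda$-modules}
In this section, we prove Theorem \ref{thmB}. For a graded $\Lambda_Z$-module $G$, pull $G$ back to $Z\times\bR$ and apply $(\cdot)|_t$, where $t$ is the coordinate on $\bR$. This gives a sheaf $\rho G$ on $Z\times\bR$. The functor $\rho$ is exact and commutes with colimits. It satisfies
\[
\rho\Lambda^f_A=k_{\{x\in A,\ t<f(x)\}},\qquad\rho\Pi^f_A=k_{\{x\in A,\ t\geq f(x)\}}.
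\]

\begin{lemma}\label{rho}
\begin{enumerate}
\item The functor $\rho\colon D(\Lambda_Z)\to D^b(k_{Z\times\bR})$ is fully faithful on firm objects.
\item There is a natural isomorphism $\rho F\potimes\rho G\cong\rho(F\otimes^LG)[-1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The cohomology modules of a firm complex are firm. A firm module has a left resolution by sums of modules $\Lambda^c_U$ with $c$ constant. So it suffices to show that
\[
\RHom(\Lambda^c_U,G)\to R\Gamma(U\times(-\infty,c);\rho G)
\]
is an isomorphism for $G$ firm. Exhaust $U\times(-\infty,c)$ by compact sets $C_i\times[b_i,c_i]$, each in the interior of the next.

The restriction $H^*(C_i\times[b_i,c_i];\rho G)\to H^*(C_i;G|_{c_i})$ to the top face is bijective. Indeed, proper base change reduces this to the case of a point. There it is clear for free modules. It follows in general by a free resolution, since both functors commute with sums and have finite cohomological dimension.

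By Lemma \ref{ext}, the map of towers
\[
\Ext^*(\Lambda^{c_i}_{\operatorname{Int}C_i},G)\to H^*(\operatorname{Int}C_i\times(b_i,c_i);\rho G)
\]
is therefore a pro-isomorphism. Passing to homotopy limits gives the claim.

2. Let $s\colon Z\times\bR^2\to Z\times\bR$ be the sum. For flat complexes, multiplication gives a map
\[
\rho F\boxtimes_Z\rho G\to s^{-1}\rho(F\otimes G)=s^!\rho(F\otimes G)[-1].
\]
Its adjoint is the required map. As before, it suffices to check it for $F=G=\Lambda$ on a point. There it is the isomorphism $Rs_!k_{\{t_1<0,\,t_2<0\}}\cong k_{\{t<0\}}[-1]$.
\end{proof}

We use two facts from \cite[\S4.4 and Proposition 4.7.9]{DK}. Let $K,K'\in D^b(k_{Z\times\bR})$, and suppose that $k_{\{t\geq0\}}\potimes K\cong K$. Then $\Hom(K,K')$ is the same in $D^b(k_{Z\times\bR})$ and in $E^b(\Ik_Z)$. If moreover $K$ is supported over a compact subset of $Z$, then
\begin{equation}\label{DKhom}
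\Hom(k^E_Z\potimes K,\,k^E_Z\potimes K')=\varinjlim_{c\to+\infty}\Hom(k_{\{t\geq-c\}}\potimes K,\,K').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $\frakF(F)=0$, that is, $F\otimes\Lambda_Z^\infty=0$. Then $F\otimes^L\Pi_Z^{-c}[-1]\cong F^{-c}$. So Lemma \ref{rho} gives
\[
k_{\{t\geq-c\}}\potimes\rho F\cong\rho(F^{-c}),
\]
naturally in $c\geq0$. Put $\Psi F:=k^E_Z\potimes\rho F$. The functor $\Psi$ inverts each $\tau_c$ and is local on $Z$. Hence it kills negligible complexes and descends to the kernel of $\frakF$ in $\DI(\Lambda_Z)$. Every object there has a firm representative.

If $F$ has compact support, $\Psi$ is bijective on $\Hom([F],[G])$ by \eqref{homI}, \eqref{DKhom} and Lemma \ref{rho}. For general $F$, filter by the skeleta of a triangulation and apply Lemma \ref{gen}.1. Thus $\Psi$ is fully faithful.

Since $\Psi\Pi^f_A=\bE^f_A$, the image contains the hull of the elementary objects. By Lemma \ref{gen}, it contains all $\bR$-constructible and all irregular constructible objects. This proves 1.

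As $\Psi$ is fully faithful and commutes with $(\cdot)_W$, an object of the kernel is irregular constructible of the second kind exactly when its image is so of the third kind. So $\Psi$ identifies the two triangulated hulls, and 2 follows from Theorem \ref{DKI}.
\end{proof}

\begin{remark}
The functor $\Psi$ commutes with inverse images, with proper direct images and, up to shift, with tensor products. By \cite[\S9.4]{DK}, the category $D^b_{ic}(\Pi_X)$ over $\bC$ is therefore stable under these operations. It inherits $f^!$ and $\mathcal{H}om$ through the equivalence.
\end{remark}

\section{Floer cohomology of standard branes}
In this section, we prove that filtered Floer cohomology has the Mayer--Vietoris property in the base. We first treat closed graphs, and then reduce to them.

\subsection{Standard branes}
\begin{definition}
A \emph{standard brane} $p$ is given by a smooth function $m_p$ on $Z$, constant outside a compact set, such that $0$ is a regular value and $\{m_p\geq0\}$ is compact. Put $V_p:=\{m_p>0\}$ and $f_p:=\log m_p$, and let $L_p\subset T^*Z$ be the graph of $df_p$. If $V_p=Z$, we call $p$ a \emph{closed graph} and denote it by its function $f_p$.

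We write $p<q$ if $m_p<m_q$ everywhere. For $p\neq q$, we write $p\ll q$ if $\overline V_p\subset V_q$ and $f_p<f_q$ on $V_p$. The first relation implies the second.
\end{definition}

These are the standard Lagrangians of \cite{NZ} over domains with smooth boundary. We allow $V_p=\varnothing$. Being transverse to the fibers, they have canonical gradings and relative Pin structures.

A countable family is \emph{generic} if the $\partial V_p$ are pairwise transverse, the $L_p$ are pairwise transverse, and no three $L_p$ meet. It is \emph{dense} if the $m_p$ are dense in the uniform $C^2$ topology among all such functions. By Sard's theorem, any generic family can be enlarged to a dense one.

For $p\neq q$ in a generic family, $L_p\cap L_q$ is the set of critical points of $f_q-f_p$. It is finite because $\partial V_p$ and $\partial V_q$ are transverse. Let $CF(p,q)$ be the $k$-vector space that it spans. The \emph{degree} of a generator is its Morse index, and its \emph{action} is its critical value. Let $CF^{\geq a}$ be the span of the generators of action at least $a$. By Stokes' theorem, a holomorphic polygon satisfies
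\begin{equation}\label{area}
\text{area}=\text{action of the output}-\text{sum of the actions of the inputs}.
\end{equation}

Fix a complete metric of bounded geometry on $Z$ \cite{Gr}, and put $\varrho:=(1+|\xi|^2)^{1/4}$ on $T^*Z$. Multiply the Sasaki metric by $\varrho^2$ horizontally and by $\varrho^{-2}$ vertically. The resulting asymptotically conical metric is compatible with the symplectic form, and $\varrho$ is Lipschitz for it. We only use compatible almost complex structures, possibly domain-dependent, whose metrics are within a factor $2$ of this one.

This metric is complete and of bounded geometry. Each $L_p$ is uniformly tame in it, because on $\{1\leq|\xi|\leq4\}$ the dilates $\epsilon L_p$ converge smoothly to a half of the conormal bundle of $\partial V_p$. The monotonicity lemma \cite[\S4]{Si} thus gives $r_0,\kappa>0$, depending on $L_p$, with the following property.
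\begin{itemize}
\item[(M)] Suppose that a polygon passes through the center of a ball of radius $r\leq r_0$, and that the ball meets none of its boundary conditions other than $L_p$. Then its area inside the ball is at least $\kappa r^2$.
\end{itemize}

\begin{lemma}\label{confine}
For a finite generic family, the polygons with sides on distinct members lie in one compact subset of $T^*Z$.
\end{lemma}
\begin{proof}
The areas are bounded by \eqref{area}. On $L_p$, the function $\varrho^2$ is comparable to $1/m_p$. Hence there are a small $\kappa'>0$ and an integer $j_0$ such that the following holds for $z=(x,\xi)\in L_p$ with $\varrho(z)\geq j_0$. The ball of radius $\kappa'/\varrho(z)$ about $z$ lies over $\{m_p\geq m_p(x)/2\}$. It also misses the other $L_q$, which at infinity lie in thin cones around the conormals of the $\partial V_q$. We take $j_0$ larger than $\varrho$ at all corners.

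A side on $L_p$ that crosses $\{j\leq\varrho\leq j+1\}$, with $j\geq j_0$, passes through the centers of $j$ disjoint such balls contained in this shell. By (M), they contribute an area of at least $\mathrm{const}/j$. Since $\sum1/j$ diverges, the boundary of the polygon stays in a compact set. Interior monotonicity and completeness then confine the whole polygon.
\end{proof}

With this bound and exactness, the usual construction \cite{Se}, \cite[\S3.2]{GPS} applies without Hamiltonian terms. It gives regular consistent almost complex structures, and operations $\mu^d$ satisfying the $A_\infty$-relations, for all tuples of pairwise distinct members of a generic family. Such data extend to any larger generic family. By \eqref{area}, the operations respect the action filtration.

We need two classical facts about closed graphs over a closed manifold.
\begin{itemize}
\item[(F1)] $CF(f,g)$ is filtered homotopy equivalent to the Morse cochain complex of $g-f$.
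\item[(F2)] There are nonzero cocycles $\hat e_{fg}\in CF^0(f,g)$ with $\mu^2(\hat e_{gh},\hat e_{fg})=\hat e_{fh}$. For a standard brane $K$, the composite of the multiplications by $\hat e_{fg}$ and $\hat e_{gf}$ is homotopic to the identity of $CF(g,K)$. The homotopy lowers the action by at most $2\|f-g\|_{C^0}$.
\end{itemize}
Fact (F1) is Floer's theorem \cite{Fl}, after a fiberwise translation and dilation, together with filtered invariance under change of the almost complex structure. In (F2), $\hat e_{fg}$ is the continuation element of the linear isotopy; see \cite[(8k)]{Se} and \cite[\S3.3]{GPS}. The estimate holds because a boundary condition moving along a path $f_s$ changes \eqref{area} by at most $\int\|\partial_sf_s\|_{C^0}\,ds$.

Floer complexes vanish in negative degrees, so $\mu^d(\hat e,\dots,\hat e)=0$ for $d\geq3$. The operations $\mu^d(\,\cdot\,,\hat e,\dots,\hat e)$ therefore make $f\mapsto CF^{\geq a}(f,K)$ a \emph{module} over the poset of closed graphs, that is, a contravariant $A_\infty$-functor to complexes. A module over a poset is quasi-isomorphic to an ordinary functor. We take filtered colimits and total complexes of squares after this replacement. A square is \emph{cartesian} if its total complex is acyclic.

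\subsection{Closed graphs}
Let $Z$ be closed, let $K$ be a standard brane, and put $g:=f_K$. Let $\cG$ be a $C^2$-dense family of closed graphs, not containing $K$, such that $\cG\cup\{K\}$ is generic. For $f\in\cG$ and real numbers $a<b$, put
\[
M^{[a,b)}(f):=CF^{\geq a}(f,K)/CF^{\geq b}(f,K).
\]

Fix $r>0$ and a closed set $\Sigma\subset Z$ whose complement is a disjoint union of open sets $Z_1$ and $Z_2$. Call a smooth function $u$ \emph{separated} if the graph of $du$ has distance more than $r$ from the part of $L_K$ over $\Sigma$.

\begin{lemma}\label{inv}
There is $\delta>0$, with $\delta=\infty$ if $Z_1=Z$, such that the following hold for $b-a<\delta$.
\begin{enumerate}
\item On the separated members of $\cG$, the module $M^{[a,b)}$ splits as $M_1\oplus M_2$, where $M_i$ is spanned by the generators over $Z_i$.
\item Let $u_s$ be a smooth path of separated functions from $f\in\cG$ to $f'\in\cG$, with $\partial_su_s>0$. Suppose that $a$ and $b$ are regular values of every $(g-u_s)|_{Z_1}$. Then $M_1(f')\to M_1(f)$ is a quasi-isomorphism.
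\end{enumerate}
\end{lemma}
\begin{proof}
Consider a polygon with one side on $L_K$ and all others on separated graphs. If that side joins a corner over $Z_1$ to a corner over $Z_2$, it passes over $\Sigma$. By (M), the area is then at least some fixed $\delta>0$. By \eqref{area}, the polygons contributing to $M^{[a,b)}$ have area less than $b-a$. This proves 1.

For 2, note that the critical points of the $g-u_s$ form a compact subset of $V_K\setminus\Sigma$. So there is $\eta>0$ such that, for all $u$ that are $C^1$-close to the path, $(g-u)|_{Z_1}$ has no critical value within $\eta$ of $a$ or $b$. Subdivide the path, and approximate the division points by an increasing chain in $\cG$. By multiplicativity of $\hat e$, we may assume that $\|f-f'\|_{C^0}<\eta/2$. Multiplication by $\hat e_{f'f}$, $\hat e_{ff'}$ and $\hat e_{f'f}$ gives maps
\[
M^{[a+\eta,b+\eta)}(f)\to M^{[a,b)}(f')\to M^{[a,b)}(f)\to M^{[a-\eta,b-\eta)}(f').
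\]
They count triangles of area less than $b-a$, so they respect the splittings. By (F2), the composite of two consecutive maps is homotopic to the canonical map between the windows. On the first summands the canonical maps are isomorphisms, by the choice of $\eta$. Hence the middle map is a quasi-isomorphism on $M_1$.
\end{proof}

For a continuous function $u$, put $\overline M(u):=\varinjlim_{f>u}M^{[a,b)}(f)$, the colimit being taken as $f\in\cG$ decreases.

\begin{proposition}\label{MVclosed}
For continuous $u_1,u_2$ and any $a<b$, the square formed by the values of $\overline M$ at $\max(u_1,u_2)$, $u_1$, $u_2$ and $\min(u_1,u_2)$ is cartesian.
\end{proposition}
\begin{proof}
The functions $u_i-\min(u_1,u_2)$ are nonnegative and have zero product. So the four functions are decreasing uniform limits of quadruples
\[
w+\alpha_1+\alpha_2,\qquad w+\alpha_1,\qquad w+\alpha_2,\qquad w.
\]
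Here $w$ is smooth, $g-w$ is Morse, and the $\alpha_i\geq0$ are smooth with disjoint supports. Since $\overline M$ turns such limits into colimits, it suffices to treat one quadruple.

Take a continuous function equal to $0$ on $\operatorname{supp}\alpha_1$ and to $1$ on $\operatorname{supp}\alpha_2$. Let $\Sigma$ be an intermediate level set that avoids the finitely many critical points of $g-w$. Its two sides $Z_i$ contain $\operatorname{supp}\alpha_i$. For small $r$, all the functions $w+s_1\alpha_1+s_2\alpha_2$ with $0\leq s_i\leq1$ are separated. Cutting the window into finitely many pieces, we may assume that $b-a<\delta$. The square then splits as $\overline M_1\oplus\overline M_2$.

Let $u$ be $w$ or $w+\alpha_1$. Choose a small $\epsilon>0$ such that $a$ and $b$ are regular values of $g-u-\epsilon$. Then choose $f<f'$ in $\cG$ sufficiently $C^1$-close to $u+\epsilon$ and $u+\alpha_2+\epsilon$. Since $\alpha_2$ vanishes on $Z_1$, Lemma \ref{inv} applies to the linear path from $f$ to $f'$. Such pairs are cofinal, so $\overline M_1(u+\alpha_2)\to\overline M_1(u)$ is a quasi-isomorphism.

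Thus two parallel arrows of the square $\overline M_1$ are quasi-isomorphisms, and this square is cartesian. The same holds for $\overline M_2$ by symmetry.
\end{proof}

\subsection{Capping}
Now $Z$ is arbitrary. Let $S=\{p_1,\dots,p_N\}$ be a subset of a generic family, with a partial order $\prec$ such that $p_i\prec p_j$ implies $p_i\ll p_j$ and $i<j$. Let $K$ be a further member. We abbreviate $f_{p_i}$ to $f_i$, and similarly for $m$ and $V$.

\begin{lemma}\label{cap}
Choose $A,c_N,\dots,c_1$ in this order, each sufficiently large. There exist a closed manifold $Z'$ containing a neighborhood of all the $\overline V_i$ and $\overline V_K$, closed graphs $\hat f_i$ on $Z'$ forming a generic family with $K$, and regular data for this family, with the following properties.
\begin{enumerate}
\item $\hat f_i=f_i$ on $\{f_i\geq2-c_i\}$, and $|\hat f_i+c_i|\leq3$ elsewhere. If $p_i\prec p_j$, then $\hat f_i<\hat f_j$.
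\item The generators of action less than $A$ in $CF(\hat f_i,K)$, and in $CF(\hat f_i,\hat f_j)$ for $p_i\prec p_j$, are exactly those of $CF(p_i,K)$ and $CF(p_i,p_j)$. We call them old.
\item Along any chain in $S$, possibly followed by $K$, the coefficients of $\mu^d$ between old generators are unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Z$ is closed, put $Z'=Z$. Otherwise let $Z'$ be the double of a large compact domain, with the metric unchanged near everything used in the proof of Lemma \ref{confine}. Let $\gamma$ be a smooth convex function with $\gamma(s)=0$ for $s\leq-1$ and $\gamma(s)=s$ for $s\geq1$. Put $\hat f_i:=\gamma(f_i+c_i)-c_i$, extended by $-c_i$. Perturb it slightly outside $\{f_i\geq2-c_i\}$ to achieve genericity. Then:
\begin{itemize}
\item[$(*)$] $d\hat f_i$ is the sum of a covector bounded independently of $c_i$ and of a nonnegative multiple of $dm_i$ supported in a fixed small neighborhood of $\partial V_i$.
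\end{itemize}

Let $p_i\prec p_j$. On $\{f_i\geq2-c_i\}$ both functions are unchanged, since $f_j$ is bounded on $\overline V_i$. Elsewhere $\hat f_j-\hat f_i\geq c_i-c_j-6>A$. Next, $(*)$ and the transversality of $\partial V_i$ and $\partial V_K$ confine the critical points of $f_K-\hat f_i$ to a compact subset of $V_K$ independent of $c_i$. Those outside $\{f_i\geq2-c_i\}$ thus have action at least $c_i-\mathrm{const}>A$. This proves 1 and 2.

A polygon with old corners satisfies the old area bound. The proof of Lemma \ref{confine} applies to it with the same constants. Indeed, by $(*)$ the balls used there still miss the other Lagrangians. Only a bounded range of $\varrho$ is needed, and in this range the balls lie over $\{f_i\geq2-c_i\}$ once $c_i$ is large. So the polygon lies in the old compact set and has its sides on the old Lagrangians.

Keep the old almost complex structures near that set. The moduli spaces with old corners are then the old ones. Those of virtual dimension at most zero are regular, compact and finite in number. Their counts therefore survive the small perturbation needed to make the remaining moduli spaces regular.
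\end{proof}

\begin{lemma}\label{cont}
Consider a dense generic family.
\begin{enumerate}
\item There are cocycles $e_{pq}\in CF^0(p,q)$, for $p\neq q$ with $\overline V_p\subset V_q$, which are nonzero over every component of $V_p$. They satisfy $\mu^2(e_{qr},e_{pq})=e_{pr}$ for distinct $p,q,r$. In particular, $M_K(p):=CF^{\geq0}(p,K)$ is a module over $(S,\prec)$, and over the members other than $K$ ordered by $<$.
\item If $S$ has a greatest element, the data in Lemma \ref{cap} can be chosen so that the $S$-module $M_K$ is isomorphic to $p_i\mapsto M^{[0,A)}(\hat f_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the situation of Lemma \ref{cap}, for $p\prec q$, let $e'_{pq}$ be the old part of $\hat e$. All generators between capped graphs with $p\prec q$ have positive action, and the new ones have action at least $A$. So the $e'_{pq}$ are multiplicative cocycles, and the module that they define is $p_i\mapsto M^{[0,A)}(\hat f_i)$.

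Suppose that $V_p$ is connected and nonempty. The function $f_q-f_p$ is proper, is bounded below and has finitely many critical points. So $\{\hat f_q-\hat f_p<A\}=\{f_q-f_p<A\}$ is connected for large $A$. By (F1), the degree zero cocycles in $CF(p,q)$ form a line $\ell_{pq}$, and $e'_{pq}\neq0$.

1. Each component of an $L_p$ is a standard brane, and each side of a polygon lies on one component. Adding constants to the $f_p$ does not change the polygons. So the preceding discussion applies to nested components $\alpha,\beta,\gamma$ of distinct members. It shows that the product $\ell_{\beta\gamma}\otimes\ell_{\alpha\beta}\to\ell_{\alpha\gamma}$ is an isomorphism.

Choose distinct members $q_1,q_2,\dots$ whose domains are connected, exhaust $Z$ and satisfy $\overline V_{q_n}\subset V_{q_{n+1}}$. For each $\alpha$, choose a generator of the line $\varinjlim_n\ell_{\alpha q_n}$. Let $e_{\alpha\beta}$ be the element that carries the generator for $\beta$ to that for $\alpha$. Summing over components gives $e_{pq}$. Higher products of these elements vanish for degree reasons.

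2. For each $p\in S$ and each component $\alpha$ of $V_p$, adjoin to $S$ a member $b\prec p$ with connected nonempty domain inside $\alpha$. Number these new members first. For $p\prec q$ we have $\mu^2(e'_{pq},e'_{bp})=e'_{bq}\neq0$, so $e'_{pq}$ is nonzero over $\alpha$. Hence $e'_{\alpha\beta}=\lambda_{\alpha\beta}e_{\alpha\beta}$ for multiplicative scalars $\lambda_{\alpha\beta}\in k^\times$. Comparison with the greatest element gives $\lambda_{\alpha\beta}=\lambda_\alpha/\lambda_\beta$. Rescaling each $CF(\alpha,K)$ by $\lambda_\alpha$ identifies the two modules.
\end{proof}

\subsection{The Mayer--Vietoris property}
Let $Q$ be a dense subfamily, and let $\phi$ be a continuous function on $Z$. For a compact set $C$, the set
\[
Q(C,\phi):=\{p\in Q\setminus\{K\}\,:\,m_p>e^\phi\text{ on }C\}
\]
is directed downwards for $<$. Put $M_K(C,\phi):=\varinjlim_{p\in Q(C,\phi)}M_K(p)$.

\begin{proposition}\label{MV}
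For compact sets $C_1,C_2$, the square formed by the values of $M_K(\cdot,\phi)$ at $C_\cup:=C_1\cup C_2$, $C_1$, $C_2$ and $C_\cap:=C_1\cap C_2$ is cartesian.
\end{proposition}
\begin{proof}
Let $I$ run over the four indices. Consider the squares $\mathbf p$ of distinct members $p_\cap<p_1,p_2<p_\cup$ with $p_I\in Q(C_I,\phi)$. They are directed downwards, and they are cofinal at each corner. So it suffices to find, for given $\mathbf p$, a square $\mathbf p'<\mathbf p$ such that $\operatorname{Tot}M_K(\mathbf p)\to\operatorname{Tot}M_K(\mathbf p')$ vanishes on cohomology.

For $i=1,2$, let $\psi_i\colon Z\to[0,1]$ be continuous, equal to $1$ on $C_i$, and supported in the $\epsilon$-neighborhood of $C_i$. Put
\[
v_i:=\phi+\epsilon+\log\psi_i,\qquad v_\cup:=\max(v_1,v_2),\qquad v_\cap:=\min(v_1,v_2).
\]
For small $\epsilon$, the closure of $\{v_I>-\infty\}$ is a compact subset of $V_{p_I}$ on which $v_I<f_{p_I}$. Since $v_I>\phi$ on $C_I$, we can choose $\mathbf p'<\mathbf p$, with four new members, such that $f_{p'_I}<v_I$ on $V_{p'_I}$.

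Cap the cube formed by $\mathbf p'$ and $\mathbf p$, numbering $\mathbf p'$ first. Choose $c$ with $c_5+3<c<c_4-3$, and put $u_I:=\max(v_I,-c)$. These are continuous functions on $Z'$, and
\[
u_\cup=\max(u_1,u_2),\qquad u_\cap=\min(u_1,u_2),\qquad\hat f_{p'_I}<u_I<\hat f_{p_I}.
\]
Enlarge the capped graphs to a dense family $\cG$. By Lemma \ref{cont}.2, our map factors through $\operatorname{Tot}\overline M(u_\bullet)$ for the window $[0,A)$. This complex is acyclic by Proposition \ref{MVclosed}.
\end{proof}

\begin{lemma}\label{stalk}
If $x\in V_K$ and $f_K(x)>\phi(x)$, then $H^*M_K(\{x\},\phi)$ is a line in degree zero, spanned by the classes $e_{pK}$. Otherwise it vanishes.
\end{lemma}
\begin{proof}
Take coordinates $y$ centered at $x$. Consider the members $p$ for which $m_p$ is $C^2$-close to $\lambda(1-|y|^2/r^2)$ on $\{|y|\leq2r\}$ and negative elsewhere. As $r\to0$ and $\lambda\downarrow e^{\phi(x)}$, they are cofinal.

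If $x\notin\overline V_K$, there are no generators. If $x\in\partial V_K$, take $y_1=m_K$. Then
\[
y\cdot\nabla(f_K-f_p)=(m_p-y\cdot\nabla m_p)/m_p>0,
\]
so again there are none. If $x\in V_K$, then $f_K-f_p$ is proper and strictly convex for small $r$. So there is one generator, and it is a nonzero multiple of $e_{pK}$. Its action is less than $f_K(x)-\phi(x)$ and tends to this number. Since the $e_{pK}$ are multiplicative, the claim follows.
\end{proof}

\section{Fukaya categorical Riemann--Hilbert correspondence}
In this section, we define the Fukaya category and compare it with $\Lambda_Z$-modules. Fix disjoint dense families $P$ and $Q$ whose union is generic, and elements $e_{pq}$ as in Lemma \ref{cont}. The family $Q$ provides the objects, and $P$ serves to define the functor.

\subsection{Definition}
For $p\neq q$, put $\hom(p,q):=\bigoplus_{a\in\bR}CF^{\geq-a}(p,q)$. This is the free graded $\Lambda$-module on $L_p\cap L_q$. By \eqref{area}, in this basis the operations $\mu^d$ count polygons with weight $T^{\mathrm{area}}$. If $p\ll q$, we regard $e_{pq}$ as an element of $\Gr^0\hom(p,q)$.

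Enumerate $Q$. Let $\cO$ be the strictly unital directed $A_\infty$-category on $Q$. Its morphisms from $p$ to $q$ are $\hom(p,q)$ if $p$ precedes $q$, they are $\Lambda\cdot\mathrm{id}$ if $p=q$, and they vanish otherwise. We adjoin countable formal direct sums, with $\hom(\bigoplus_ip_i,\bigoplus_jq_j)=\prod_i\bigoplus_j\cO(p_i,q_j)$ in graded modules.

Let $f$ be a continuous real function on an open set $U$. An \emph{exhaustion} of $(U,f)$ is a sequence $p_1<p_2<\cdots$ in $Q$, increasing for the enumeration, with $\bigcup_iV_{p_i}=U$ and $f_{p_i}\to f$. One is obtained by approximating $\psi_ie^f-2^{-i}$, where the $\psi_i$ are increasing cut-off functions on $U$. If $f$ is smooth, the $L_{p_i}$ can be taken to converge over $U$ to the graph of $df$.

\begin{definition}
The \emph{brane} $L^f_U$ is the twisted complex
\[
\operatorname{Cone}\Big(\mathrm{id}-e\colon\bigoplus_ip_i\to\bigoplus_ip_i\Big),\qquad e=(e_{p_ip_{i+1}})_i,
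\]
attached to an exhaustion. The $A_\infty$-category $\Fuk(T^*Z)$ has as objects the locally finite sums of branes. The category $\hFuk(T^*Z)$ has the same objects, and its morphism complexes are $\varprojlim_c\hom/T^c\hom$, the limit being taken in graded modules.
\end{definition}

The prefix $D$ denotes the cohomology category of finite twisted complexes, whose differentials lie in $\Gr^0$. Theorem \ref{thmC} shows that these categories do not depend on any of our choices.

\subsection{From branes to $\Lambda$-modules}
For $q\in Q$, the assignment $p\mapsto\hom(p,q)$ is a module over $(P,<)$. We tensor it over $P$ with the covariant functor $p\mapsto k_{\{m_p>1\}}$, using the bar complex:
\[
\Phi(q):=\bigoplus_{p_0<\dots<p_r\text{ in }P}k_{\{m_{p_0}>1\}}\otimes_k\hom(p_r,q)[r].
\]
This is a complex of flat graded $\Lambda_Z$-modules. The assignment $\Phi$ is the Yoneda functor followed by a dg functor. So it is a $\Lambda$-linear $A_\infty$-functor, defined on all tuples of distinct members of $Q$. In particular it is defined on $\cO$, and it extends to sums and twisted complexes. We write $\Lambda^q:=\Lambda^{f_q}_{V_q}$.

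\begin{lemma}\label{image}
We have $\Phi(q)\simeq\Lambda^q$. For $q\ll q'$, the morphism $\Phi(e_{qq'})$ is the inclusion $\Lambda^q\subset\Lambda^{q'}$. Consequently $\Phi(L^f_U)\simeq\Lambda^f_U$.
\end{lemma}
\begin{proof}
The stalk of $\Gr^a\Phi(q)$ at $x$ is the homotopy colimit of $CF^{\geq-a}(p,q)$ over $P(\{x\},0)$. Apply Lemma \ref{stalk} with $f_K=f_q+a$. The cohomology is a line in degree zero if $x\in V_q$ and $f_q(x)+a>0$, and it vanishes otherwise.

If $\overline V_p\subset V_q$ and $f_p<f_q+a$, then $e_{pq}$ defines a section of $H^0\Gr^a\Phi(q)$ over $\{m_p>1\}$. These open sets cover $\{f_q+a>0\}$. By multiplicativity the sections agree on overlaps, and they generate the stalks. This gives the isomorphism. Its compatibility with $e_{qq'}$ is again multiplicativity. Finally, $\Lambda^f_U$ is the union of the $\Lambda^{p_i}$ along an exhaustion.
\end{proof}

\begin{proposition}\label{compare}
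For $K\in Q$, $C$ compact and $\phi$ continuous, $\Phi$ induces an isomorphism
\[
H^*M_K(C,\phi)\xrightarrow{\ \cong\ }\varinjlim_{p\in Q(C,\phi)}\Ext^*(\Lambda^p,\Lambda^K)=H^*(C;\Lambda^K|_\phi).
\]
\end{proposition}
\begin{proof}
The systems $\{\Lambda^p\}$ and $\{\Lambda_U^{\phi+\epsilon}\}$ are mutually cofinal, so the equality is Lemma \ref{ext}. By Lemma \ref{image}, the diagram $p\mapsto\Phi(p)$ on $(Q\setminus\{K\},<)$ has cohomology only in degree zero. It is therefore equivalent to the diagram $p\mapsto\Lambda^p$. So $\Phi$ gives a morphism of modules $M_K(p)\to\RHom(\Lambda^p,\Lambda^K)$.

Let $N(C)$ be the colimit of its cone over $Q(C,\phi)$. It has the following properties.
\begin{itemize}
\item It has no cohomology below degree $-1$, and $N(\varnothing)\simeq0$.
\item It has Mayer--Vietoris sequences, by Proposition \ref{MV} and the same property of sheaf cohomology.
\item $N(\{x\})\simeq0$, by Lemmas \ref{stalk} and \ref{image}.
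\item For $x\in C$, $N(\{x\})$ is the colimit of $N(C')$ over the compact neighborhoods $C'$ of $x$ in $C$. Indeed, $Q(\{x\},\phi)$ is the union of the $Q(C',\phi)$.
\end{itemize}
Suppose that $d$ is the least degree in which some $N(C)$ has a nonzero class $u$. By minimality, the map $H^dN(C_1\cup C_2)\to H^dN(C_1)\oplus H^dN(C_2)$ is always injective. By the last two properties, $C$ is a finite union of compact sets on which $u$ vanishes. Hence $u=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}.1]
We first treat $\Phi$. Let $L=L^f_U$ have exhaustion $(p_i)$. Let $L'$ be a sum of branes with exhaustions $(q^\beta_j)_j$, and put $G:=\Phi L'$. It suffices to treat $\Gr^0\hom(L,L')$. Indeed, sums in the first variable become products on both sides, and $\Gr^a$ is obtained by adding $a$ to the primitives of the $q^\beta_j$.

The two complexes to be compared are the homotopy limits of $\Gr^0\hom(p_i,L')$ and of $\RHom(\Lambda^{p_i},G)$. Since $p_i$ precedes $q^\beta_j$ for large $j$, we have
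\[
H^*\Gr^0\hom(p_i,L')=\bigoplus_\beta\varinjlim_jH^*M_{q^\beta_j}(p_i).
\]
Put $C_i:=\overline V_{p_i}$, and choose $\phi_i$ with $m_{p_i}<e^{\phi_i}<m_{p_{i+1}}$ on $C_i$. For $K\neq p_i,p_{i+1}$, the continuation elements factor the transition map as
\[
H^*M_K(p_{i+1})\to H^*M_K(C_i,\phi_i)\to H^*M_K(p_i).
\]
This factorization is natural in $K$, and $\Phi$ carries it to the analogous one for $\Ext$ groups. By Proposition \ref{compare}, the tower $H^*\Gr^0\hom(p_i,L')$ is thus interleaved with the tower
\[
\bigoplus_\beta\varinjlim_jH^*(C_i;\Lambda^{q^\beta_j}|_{\phi_i})=H^*(C_i;G|_{\phi_i}).
\]
By Lemma \ref{ext}, so is the tower $\Ext^*(\Lambda^{p_i},G)$, compatibly. Hence $\Phi$ is a pro-isomorphism of towers, and it induces an isomorphism of homotopy limits.

For the completion, put $\widehat\Phi L:=\Phi L\otimes_\Lambda\Pi$. Every germ of this complex is killed by a power of $T$. So $T$-adically convergent series of morphisms act on it, and $\widehat\Phi$ is an $A_\infty$-functor on $\hFuk(T^*Z)$. By flatness, $\widehat\Phi L^f_U\simeq\Pi^f_U$. Writing $F:=\Phi L$ and $\RHom^\bullet:=\bigoplus_a\RHom(\,\cdot\,,\,\cdot\,\langle a\rangle)$, we have a commutative square
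\[
\begin{array}{ccc}
\hom(L,L')&\xrightarrow{\ \simeq\ }&\RHom^\bullet(F,G)\\
\downarrow&&\downarrow\\
\widehat{\hom}(L,L')&\longrightarrow&\RHom^\bullet(F\otimes\Pi,G\otimes\Pi).
\end{array}
\]
The element $T$ acts invertibly on the cones of both vertical maps. On the left, this holds because $\hom(L,L')$ is torsion-free. On the right, it follows from the triangle $F\to F[T^{-1}]\to F\otimes\Pi$ and the same triangle for $G$. So $T$ acts invertibly on the cone of the lower map.

Both lower complexes $H$ satisfy $\operatorname{holim}_{a\to-\infty}\Gr^aH=0$. On the left, this is completeness. On the right, it follows from $(F\otimes\Pi)[T^{-1}]=0$. A complex with this property on which $T$ acts invertibly is acyclic. So the lower map is a quasi-isomorphism.
\end{proof}

For standard branes, the telescopes change nothing.

\begin{proposition}
For distinct $p,K\in Q$, the cohomology of $\hom(L^{f_p}_{V_p},L^{f_K}_{V_K})$ is that of the finite Floer complex $\hom(p,K)$.
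\end{proposition}
\begin{proof}
We show that $\Phi\colon H^*M_K(p)\to\Ext^*(\Lambda^p,\Lambda^K)$ is bijective, also after adding any constant to $f_K$. Choose an exhaustion $p_i<p$ with $m_{p_i}\to m_p$ in $C^2$. By the preceding proof, the target is the cohomology of $\operatorname{holim}_iM_K(p_i)$.

Suppose first that $0$ is a regular value of $f_K-f_p$. For large $i$, cap the pair $p_i\prec p$. Join the two capped functions by interpolating linearly the function $m$, the constant $c$ and the small perturbation. This path is increasing. The estimates in Lemma \ref{cap} are uniform along it, so $0$ and $A$ remain regular values. By Lemma \ref{inv} with $Z_1=Z'$ and Lemma \ref{cont}.2, the map $M_K(p)\to M_K(p_i)$ is a quasi-isomorphism. The claim follows.

In general, replace $f_K$ by $f_K+\epsilon$ and take the homotopy limit as $\epsilon\downarrow0$. The Floer side is constant for small $\epsilon$, and $\Lambda^p=\bigcup_\epsilon\Lambda^p\langle-\epsilon\rangle$.
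\end{proof}

\subsection{Reduction and irregular constructible branes}
For a continuous $h\geq0$ on $Z$, there is a continuation morphism $\bigoplus L^{f_\alpha-h}_{U_\alpha}\to\bigoplus L^{f_\alpha}_{U_\alpha}$, namely the class corresponding to $\tau_h$. The \emph{reduction at $T=1$} of $D\Fuk(T^*Z)$, or of $D\hFuk(T^*Z)$, is the Verdier quotient by the cones of these morphisms. In it, $L^f_U$ depends only on $f$ modulo functions that are locally bounded on $Z$.

\begin{proof}[Proof of Theorem \ref{thmC}.2 and \ref{thmC}.3]
By part 1, each of the two categories is equivalent to the triangulated hull $\cC\subset D(\Lambda_Z)$ of the locally finite sums of modules $\Lambda^f_U$, respectively $\Pi^f_U$. Let $\cC_0\subset\cC$ be generated by the cones above. It consists of negligible complexes. It contains the cone of $\tau_h$ on every $F\in\cC$, because this cone is the exact functor $F\otimes^L(\Lambda_Z/\Lambda_Z^{-h})$ of $F$.

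The end of the proof of Lemma \ref{quot} now shows that morphisms in $\cC/\cC_0$ are given by \eqref{homI}. So $\cC/\cC_0\to\DI(\Lambda_Z)$ is fully faithful. For compact $Z$, the same formula shows that the reduction is $(\cdot)\otimes_\Lambda k$ on morphisms. Part 3 follows by composing with $\Psi$ and applying Lemma \ref{gen}.3.
\end{proof}

The categories $\cC$ are stable under $F\mapsto F_A$, and this operation has an intrinsic description. For $\Omega$ open, $L_\Omega\to L$ is the universal morphism from the subcategory generated by the sums of branes $L^f_U$ with $U\subset\Omega$. For $A$ closed in $\Omega$, the object $L_A$ is the cone of $L_{\Omega\setminus A}\to L_\Omega$.

For $f$ continuous on $A$, we put $L^f_A:=(L^{\tilde f}_\Omega)_A$, where $\tilde f$ is any continuous extension of $f$. If $W$ is a complex submanifold and $\phi$ is holomorphic on it, $L^{\Re\phi}_W$ is our model for the holomorphic Lagrangian $T^*_WX+d\phi$. Definition \ref{ic} now makes sense in the two reduced categories, with $E^f_A=L^f_A$.

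\begin{definition}
Let $\Fuk_{icnov}(T^*X)$ be the $A_\infty$-category of those twisted complexes over $\Fuk(T^*X)$ whose reduction is irregular constructible. Let $D\Fuk_{icnov}(T^*X)$ be its triangulated hull, and let $D\Fuk_{ic}(T^*X)$ be the reduction of this hull. We define $D\hFuk_{ic}(T^*X)$ in the same way from $\hFuk(T^*X)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thmD}]
The category $\Fuk_{icnov}(T^*X)$ is defined over $\Lambda$, and $D\Fuk_{icnov}(T^*X)$ embeds in $D(\Lambda_X)$ by Theorem \ref{thmC}.1. It contains every object whose reduction is zero. Hence $D\Fuk_{ic}(T^*X)$ is the triangulated hull of the irregular constructible objects in the reduction of $D\Fuk(T^*X)$.

The reduced functor $\Phi$ is fully faithful, commutes with $(\cdot)_W$, and sends $L^f_W$ to $[\Lambda^f_W]$. So it preserves and reflects irregular constructibility. By Lemma \ref{gen}.2, its image contains every irregular constructible object. This gives the first equivalence, and the same argument with $\widehat\Phi$ gives the second.

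The equivalence with holonomic complexes is then Theorem \ref{thmB}.2. Finally, the enhanced solution complex of $\cE^\phi$ is $\bE^{-\Re\phi}_{X\setminus D}$ \cite[\S9.4]{DK}, which is the image of $L^{-\Re\phi}_{X\setminus D}$.
\end{proof}

\begin{example}
By Theorem \ref{thmC} and Lemma \ref{rho},
\[
H^*\Gr^a\hom(L^f_U,L^g_U)\cong H^*(\{t<f\};k_{\{t<g+a\}})\cong H^*(U,\{g-f<-a\}).
\]
Take $U=(0,1)\subset\bR$, $f=1/x$ and $g=1/x^2$. After reduction, the morphisms from $L^f_U$ to $L^g_U$ form a line, and there are none in the other direction. This is the behavior requested in \cite[\S11]{Ku}, where it is noted that the Nadler--Zaslow category does not distinguish these two graphs.
\end{example}

\end{document}
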